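\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\poly}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\V}{\mathcal V}

\begin{document}
\title{A lower bound theorem for $d$-polytopes with at most $d^2/4+2d$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pineda-Villavicencio and Wang found the minimum number of $k$-faces of a $d$-polytope with at least $d+3$ facets and $n$ vertices, for $2d<n\le 3d-1$. We extend their theorem to $n\le d^2/4+2d$.

For each such $n$, cutting one vertex off a product of two simplices gives a polytope with $n$ vertices and $d+3$ facets. Let $m$ be the dimension of the smaller simplex, which is of order $n/d$. We prove that this polytope minimises the number of $k$-faces for every $k\ge 6d(\ln m)/m$, and that every minimiser then has exactly $d+3$ facets. The case $m=1$ is the earlier theorem. For $3\le m\le d/4$, the threshold is best possible as a function of $d$ and $m$, up to a constant factor.

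This determines the minimum number of $k$-faces of a $d$-polytope with $n$ vertices for all but a fraction $O((\ln d)^2/d)$ of the pairs $(n,k)$ in the range.
\end{abstract}
\maketitle

\section{Introduction}

Polytopes in this paper are convex and are considered up to combinatorial isomorphism. We write $f_k(P)$ for the number of $k$-faces of $P$, $\V(P)$ for its vertex set, and $T(d)$ for the $d$-simplex.

How few $k$-faces can a $d$-polytope with $n$ vertices have? For $n=d+s\le 2d$, the answer
\[
\binom{d+1}{k+1}+\binom{d}{k+1}-\binom{d+1-s}{k+1}
\]
was conjectured by Gr\"unbaum~\cite[Sec.~10.2]{Gru03} and proved by Xue~\cite{Xue21}. Beyond $2d$ vertices, it is customary to set aside the polytopes with $d+2$ facets, which are known explicitly and exist only for some $n$.

\begin{lemma}[{McMullen~\cite[Sec.~3]{McM71}}]\label{lem:mcm}
The $d$-polytopes with $d+2$ facets are the $(d-a-b)$-fold pyramids over $T(a)\times T(b)$, where $a,b\ge1$ and $a+b\le d$. Such a polytope has $d+1+ab$ vertices.
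\end{lemma}

For polytopes with at least $d+3$ facets, the case $n=2d+1$ was solved in \cite{PY22} and \cite{Xue24}, and the case $n=2d+2$ in \cite{PTWY}. The widest range we know of in the literature is the following.

\begin{theorem}[Pineda-Villavicencio and Wang~\cite{PW}]\label{thm:pw}
Let $d\ge3$, $1\le\ell\le d-1$ and $1\le k\le d-2$. A $d$-polytope with $2d+\ell$ vertices and at least $d+3$ facets has at least $\binom{d+1}{k+1}+2\binom{d}{k+1}-\binom{d-\ell}{k+1}$ faces of dimension $k$. The bound is attained, and only by polytopes with $d+3$ facets.
\end{theorem}

We pass from a linear to a quadratic number of vertices. Let $n_m:=(m+1)(d+1-m)$ be the number of vertices of $T(m)\times T(d-m)$. Since $n_m+2m-1=n_{m-1}+d$, each integer $n$ with $2d<n\le d^2/4+2d$ has a unique expression
\begin{equation}\label{eq:n}
n=n_m+\ell,\qquad 1\le m\le d/2,\qquad 2m-1\le\ell\le d-1.
\end{equation}
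In Section~\ref{sec:dplus3} we cut a vertex off $T(m)\times T(d-m)$ with a hyperplane through $d-1-\ell$ of its neighbours. The resulting polytope $K(n,d)$ has $n$ vertices and $d+3$ facets, and its number of $k$-faces is
\[
\beta_k(n,d):=\binom{d+2}{k+2}-\binom{m+1}{k+2}-\binom{d-m+1}{k+2}+\binom{d}{k+1}-\binom{d-\ell}{k+1}.
\]

\begin{theorem}[Main theorem]\label{thm:main}
Let $d\ge3$, let $2d<n\le d^2/4+2d$ be written as in \eqref{eq:n}, and let $1\le k\le d-2$. Assume one of the following:
\begin{enumerate}[{\rm (i)}]
\item $k\ge 6d(\ln m)/m$;
\item $k\ge 2d/3$;
\item $\ell\ge m^2$ and $k\ge 4d(\ln\ell)/\ell$.
\end{enumerate}
Then every $d$-polytope $P$ with $n$ vertices and at least $d+3$ facets satisfies $f_k(P)\ge\beta_k(n,d)$. Equality holds for $K(n,d)$, and it forces $P$ to have exactly $d+3$ facets.
\end{theorem}

For $m=1$, condition (i) always holds, and we recover Theorem~\ref{thm:pw}, which our proof does not use. For larger $m$, a restriction on $k$ is unavoidable, and (i) has the right order of magnitude (Proposition~\ref{prop:sharp}).

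There are about $d^3/4$ pairs $(n,k)$ in the range of the theorem. Condition (i) fails for at most $\sum_m 6d^2(\ln m)/m=O(d^2\ln^2d)$ of them. For every other pair, the minimum of $f_k$ over \emph{all} $d$-polytopes with $n$ vertices is attained by $K(n,d)$ or by a polytope from Lemma~\ref{lem:mcm}. The latter requires $n-d-1=ab$ with $a,b\le d$, and by a theorem of Erd\H{o}s~\cite{Erd55} only $o(d^2)$ integers have this form. So $\beta_k(n,d)$ is the unrestricted minimum for almost all pairs.

The main step is Theorem~\ref{thm:general}, a lower bound valid for all $n$ and all $k$. It gains an extra term unless $P$ belongs to a small family of polytopes with $d+3$ facets, and we treat that family with Gale transforms. As in \cite{PW}, we use Xue's method of counting faces along an ordering of vertices~\cite[Prop.~3.1]{Xue21}. The choice between two ways of splitting off a facet is borrowed from inductive proofs of the Kruskal--Katona theorem (see \cite{Fra84}), which Wegner~\cite{Weg84} extended to polyhedral complexes. The numerical lemmas are collected in Section~\ref{sec:comb}.

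\section{Polytopes with exactly $d+3$ facets}\label{sec:dplus3}

Let $f(P):=\sum_{k=0}^d f_k(P)t^k$ and $x:=1+t$. We write $p\succeq q$ if $p-q$ has nonnegative coefficients as a polynomial in $t$. In dimension $d$, put
\[
S(i,j):=x^{d-i}+x^{d-i-1}+\dots+x^{d-j},
\]
an empty sum being zero. For an integer sequence $h=(h_0,\dots,h_{d-1})$ of length $d$, put $\poly h:=\sum_i h_ix^{d-i}$. If $h$ and $g$ have length $d$ and the same sum, then
\begin{equation}\label{eq:abel}
\poly h-\poly g=t\sum_{i=0}^{d-2}\Bigl(\sum_{j\le i}(h_j-g_j)\Bigr)x^{d-1-i}.
\end{equation}

We have $f(T(a))=1+x+\dots+x^a$. Moreover, $f$ is multiplicative on products, and taking a pyramid replaces $f$ by $xf+1$. So for $a,b\ge0$, the $d$-dimensional multifold pyramid over $T(a)\times T(b)$ has face polynomial
\[
M(a,b):=\sum_{i=0}^d\mu_i(a,b)x^{d-i},\qquad \mu_i(a,b):=\max\{1,\min\{i+1,a+1,b+1,a+b+1-i\}\}.
\]
For $a\le b$ this equals $S(0,d)+\sum_{j=1}^aS(j,a+b-j)$.

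Two facets are \emph{adjacent} if they meet in a ridge. A facet of a $d$-polytope is \emph{small} if it has at most $2d-2$ vertices, and \emph{large} otherwise. A \emph{product facet} is a large facet which itself has exactly $d+1$ facets.

\begin{remark}\label{rmk:product}
By Lemma~\ref{lem:mcm}, a product facet is a multifold pyramid over $T(a)\times T(b)$ with $a,b\ge2$ and $a+b\le d-1$. Its facets are pairwise adjacent. Each of them is a multifold pyramid over $T(a)\times T(b)$, $T(a)\times T(b-1)$ or $T(a-1)\times T(b)$, and omits $1$, $a+1$ or $b+1$ vertices, respectively. (Zero-fold pyramids are allowed throughout.)
\end{remark}

\subsection{The minimisers}
Let $v$ be a simple vertex of a $d$-polytope, lying in a simplex face $E$ of dimension $d-1-\ell$, where $1\le\ell\le d-1$. Cut off $v$ with a hyperplane that contains the other vertices of $E$ and meets the remaining edges at $v$ very close to $v$. We call this a \emph{cut of length $\ell$}. It destroys the faces of $E$ through $v$, which contribute $x^{d-1-\ell}$. It creates those faces of a new simplex facet that are not in $E$, which contribute $S(1,\ell+1)$. So it adds $S(1,\ell)$ to $f$. In particular, it adds $\ell$ vertices and one facet.

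For $n$ as in \eqref{eq:n}, let $K(n,d)$ be the result of a cut of length $\ell$ on $T(m)\times T(d-m)$, with $E$ inside a copy of $T(d-m)$. Then
\[
f(K(n,d))=M(m,d-m)+S(1,\ell),
\]
and the coefficient of $t^k$ is $\beta_k(n,d)$.

\begin{lemma}\label{lem:cross}
Let $a,b\ge0$ and $a+b\le d$. Let $\varepsilon_1,\dots,\varepsilon_{d-1}\le1$ be integers that equal $1$ for $i<\min\{a,b\}$ and are nonincreasing for $i<a+b$. If $p:=M(a,b)+\sum_i\varepsilon_ix^{d-i}$ has constant term $n$ as in \eqref{eq:n}, then $p\succeq f(K(n,d))$.
\end{lemma}
\begin{proof}
Assume $a\le b$. From $n_{m-1}+d\le n\le d+1+ab+d-1\le n_a+d-1$ we get $a\ge m$, and hence $b\le d-m$. The numbers $u_i:=\mu_i(a,b)-\mu_i(m,d-m)+\varepsilon_i$, for $1\le i\le d-1$, have sum $\ell$. They are positive for $i<a$ and nonpositive for $i\ge a+b$. They are nonincreasing for $a\le i<a+b$: in that range $\mu_i(a,b)$ falls by one at each step after $i=b$, while $\mu_i(m,d-m)$ does so only after $i=d-m$. Thus the positive $u_i$ come first, and so $u_1+\dots+u_i\ge\min\{i,\ell\}$. By \eqref{eq:abel}, $\sum_iu_ix^{d-i}\succeq S(1,\ell)$.
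\end{proof}

\subsection{Exceptional polytopes}
A $d$-polytope is \emph{exceptional} if it has exactly $d+3$ facets and at least two nonadjacent pairs of facets. It is \emph{ordinary} if it has at least $d+3$ facets and is not exceptional.

\begin{theorem}\label{thm:exc}
If $P$ is an exceptional $d$-polytope with $n$ vertices and $3d\le n\le d^2/4+2d$, then $f(P)\succeq f(K(n,d))$.
\end{theorem}
\begin{proof}
Let the affine inequalities $\xi_i\ge0$ define the facets $F_1,\dots,F_{d+3}$. We use the following standard facts on the Gale transform of the dual polytope~\cite[Sec.~5.4]{Gru03}. The linear relations among the $\xi_i$ form a two-dimensional space, and the cone over $P$ consists of the nonnegative vectors $\xi$ satisfying them. When a nonzero relation is written with positive coefficients on both sides, each side has at least two terms. The facets $F_i$ and $F_j$ are nonadjacent exactly when one side of some relation involves only $\xi_i$ and $\xi_j$. We rescale the $\xi_i$ freely.

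\smallskip\noindent\textbf{Case 1.} \emph{Two nonadjacent pairs share a facet.}

Say that $\xi_1+\xi_3=c\xi_2+\lambda$ and $\xi_2+\xi_3=c'\xi_1+\lambda'$, where $c,c'\ge0$ and $\lambda,\lambda'$ are nonnegative combinations of $\xi_4,\dots,\xi_{d+3}$. Then $(1-cc')\xi_1+(1+c)\xi_3=\lambda+c\lambda'$, which forces $cc'<1$. Eliminating $\xi_1$ in the same way and rescaling, we obtain a basis of relations
\[
\xi_1+\xi_3=\lambda_1,\qquad \xi_2+\xi_3=\lambda_2,
\]
where $\lambda_1,\lambda_2$ are nonnegative combinations of $\xi_4,\dots,\xi_{d+3}$. In particular, $F_3$ is a simplex.

Suppose that $\lambda_1-\lambda_2$ has $a$ negative and $b$ positive coefficients. Dropping the condition $\xi_3\ge0$ leaves $d+2$ nonnegative variables subject to $\xi_1-\xi_2=\lambda_1-\lambda_2$. This is the cone over a $d$-polytope $Q$ with $f(Q)=M(a,b)$. The faces of $P$ not in $F_3$ correspond to the faces of $Q$ on which $\xi_3$ is somewhere positive. Within a face, $\xi_3$ can be raised to $\min\{\lambda_1,\lambda_2\}$, so these are the faces on which neither $\lambda_1$ nor $\lambda_2$ vanishes identically.

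The faces $\{\lambda_1=0\}$ and $\{\lambda_2=0\}$ of $Q$ are simplices, of dimensions $p\le d-b$ and $q\le d-a$. Their intersection is a simplex of dimension $z$, with $0\le z\le\min\{p,q,d-a-b\}$. Hence
\[
f(P)=M(a,b)+S(1,d)-S(d-p,d)-S(d-q,d)+S(d-z,d),
\]
and Lemma~\ref{lem:cross} applies.

\smallskip\noindent\textbf{Case 2.} \emph{There is a relation $\xi_1+\xi_2=\xi_3+\xi_4$.}

Now $P$ is the section of a $(d-1)$-fold pyramid over a quadrilateral by a hyperplane $H$ through its interior. Suppose that $p$ apices and $\nu_+$ vertices of the quadrilateral lie strictly above $H$, and that $q$ apices and $\nu_-$ vertices of the quadrilateral lie strictly below. By symmetry, assume that $\nu_+\ge\nu_-$, and that $p\ge q$ if $\nu_+=\nu_-$. We assert that
\begin{equation}\label{eq:table}
f(P)=\begin{cases}
M(q-1+\nu_-,\,p-2+\nu_+)+S(1,q)&\text{if }\nu_+\ge2,\\
M(q,p)+S(1,q)-S(p+1,p+q)&\text{if }\nu_+=\nu_-=1,\\
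M(q-1,p-1)+S(1,q)-S(p+1,p+q-1)&\text{if }\nu_+=\nu_-=0.
\end{cases}
\end{equation}
These are all the possibilities, and Lemma~\ref{lem:cross} applies to each.

Taking pyramids preserves \eqref{eq:table}, so we may assume that no apex lies in $H$, that is, $d=p+q+1$. Sorting the faces according to whether they involve apices above $H$, below $H$, both or neither, we get
\[
t^2f(P)=(x^p-1)(x^q-1)(x^3+x^2-x)+t(x^p-1)\psi_-+t(x^q-1)\psi_++t^2\psi_0.
\]
Here $\psi_\pm$ counts the faces of the quadrilateral with a vertex on the given side, so it is the sum of the first $\nu_\pm$ of the terms $x^2,x,x,1$. The term $\psi_0$ is the face polynomial of the section of the quadrilateral. It equals $0$, $1$ and $(1+x)^2$ for $(\nu_+,\nu_-)=(4,0)$, $(3,0)$ and $(0,0)$, respectively, and $1+x$ otherwise. On the other hand,
\[
t^2M(a,b)=t(x^{d+1}-1)+x^{d+1-a-b}(x^a-1)(x^b-1),\qquad tS(i,j)=x^{d+1-i}-x^{d-j}.
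\]
Comparing the multipliers of $x^{p+q}$, $x^p$, $x^q$ and $1$ gives \eqref{eq:table}.

\smallskip\noindent\textbf{Case 3.} \emph{Neither of the previous cases occurs.}

We have relations $\lambda-\xi_1-\xi_2=0$ and $\lambda'-\xi_3-\xi_4=0$, where $\lambda$ and $\lambda'$ are nonnegative combinations of the respective other $d+1$ functions. As Case 2 is excluded, each involves some $\xi_j$ with $j\ge5$. In particular, the two relations are independent.

The facet $F_1$ is small. Otherwise, not being adjacent to $F_2$, it would be a product facet with the pairwise adjacent facets $F_1\cap F_i$, $i\ge3$. This is impossible because $F_3\cap F_4\subseteq F_j$ for some $j\ge5$. Likewise $F_2$ is small.

Every vertex lies in $F_1\cup F_2$. Indeed, the support of any other vertex would be a set $\{1,2,j\}$ whose Gale vectors positively span the plane. Each nonzero relation then has coefficients of both signs on this set. So $j\in\{3,4\}$, say $j=3$, and $\xi_3$ occurs in $\lambda$. Take the positive combination of our two relations in which $\xi_3$ cancels. Its negative terms are $\xi_4$ and exactly one of $\xi_1,\xi_2$, which puts us in Case 1.

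Thus $n\le4d-4$, so $m=2$ and
\[
f(K(n,d))=S(0,d)-x^{d-1}+S(1,d-1)+S(1,d-2)+S(1,\ell).
\]
Assume that $F_1$ has no more vertices than $F_2$. Let $F_1$ have $d+s$ vertices, and let $X:=\V(P)\setminus F_1\subseteq F_2$ have $d+s'$ elements. Then $2\le s,s'\le d-2$ and $s+s'=d-3+\ell$. We use Lemma~\ref{lem:split}(ii) and Proposition~\ref{prop:A}, which are proved independently in the next section. They give $f(F_1)\succeq S(1,d)+S(2,s+1)$. Applied to $F_2$, they show that the faces meeting $X$ contribute at least $S(0,d-2)+S(1,s'+1)$ if $X\ne\V(F_2)$, and at least $S(0,d-1)+S(1,s')$ if $X=\V(F_2)$. Therefore
\[
f(P)\succeq S(0,d)-x^{d-1}+S(1,s+1)+\begin{cases}S(1,s'+1)+S(1,d-2)&\text{if }X\ne\V(F_2),\\ S(1,s')+S(1,d-1)&\text{if }X=\V(F_2).\end{cases}
\]
Now $S(1,i)+S(1,j)\succeq S(1,i')+S(1,j')$ whenever $i+j=i'+j'$ and $\max\{i,j\}\le\max\{i',j'\}$. This settles the first alternative, and also the second if $s\le d-3$. In the second alternative $s\le s'$, so the only remaining possibility is $s=s'=d-2$ and $\ell=d-1$. There the bound equals $f(K(n,d))$.
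\end{proof}

\section{Counting faces and auxiliary results}\label{sec:aux}

Throughout this section, $P$ is a $d$-polytope. For $X\subseteq\V(P)$, let $\phi(P,X):=\sum t^{\dim E}$, summed over the faces $E$ that meet $X$, including $P$ itself. Put $\bar f(P):=f(P)-1$, which is $\phi(P,X)$ for any $X$ omitting exactly one vertex. We need three standard facts, in which $G\subseteq E$ are nonempty faces.
\begin{enumerate}[{\rm (F1)}]
\item The faces between $G$ and $E$ contribute at least $t^{\dim G}x^{\dim E-\dim G}$, since no polytope has fewer faces of any dimension than a simplex.
\item Given at most $i\le\dim E-\dim G$ vertices outside $G$, some face of dimension $\dim E-i$ between $G$ and $E$ avoids them. Indeed, $G$ is the intersection of the facets of $E$ containing it, so the vertices can be discarded one at a time; compare \cite[Prop.~3.1]{Xue21}.
\item The vertices of a polytope outside a proper face induce a connected graph~\cite[Thm.~15.5]{Bro83}.
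\end{enumerate}

Let $F$ be a facet of $P$. A \emph{lift} of a nonempty face $G$ of $F$ is a face of $P$, not in $F$, that has $G$ as a facet. Every such $G$ has a lift, and each lift meets $F$ exactly in $G$.

\begin{lemma}\label{lem:split}
Let $F$ be a facet of $P$, let $X\subseteq\V(P)$, and put $X_1:=X\cap F$ and $X_0:=X\setminus F$.
\begin{enumerate}[{\rm (i)}]
\item $\phi(P,X)\succeq\phi(F,X_1)+\phi(P,X_0)$. If another facet meets $X_1$ and avoids $X_0$, then $tx^{d-2}$ may be added on the right.
\item $\phi(P,X_1)\succeq x\phi(F,X_1)$. If $X_1\ne\V(F)$, then $\phi(P,X)\succeq x\phi(F,X_1)+|X_0|x$.
\item Let $d\ge4$ and suppose that $r$ vertices lie outside $F$. If $P$ is ordinary and $F$ is not, then $\bar f(P)\succeq x\bar f(F)+rx+tx^{d-3}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The two families of faces are disjoint. If $F'$ is the other facet, take an edge of $F'$ that meets $X_1$ and is not in $F$. The faces between this edge and $F'$ belong to neither family.

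(ii) Count the faces of $F$ meeting $X_1$ and one lift of each. For the second statement, take $o\in\V(F)\setminus X$. By (F3), the graph on $o$ and the vertices outside $F$ has a spanning tree, which we root at $o$. Count also each vertex of $X_0$ and the edge to its parent. None of these faces meets $X_1$.

(iii) Suppose that every facet or ridge $R\not\subseteq F$ is the unique lift of $R\cap F$. Then $f_{d-1}(P)=f_{d-2}(F)+1$ and $f_{d-2}(P)=f_{d-2}(F)+f_{d-3}(F)$. So $P$ and $F$ have equally many nonadjacent pairs of facets, and $F$ is ordinary, a contradiction. Hence some facet or ridge $R\not\subseteq F$ lacks this property.

The polynomial $1+x\bar f(F)+rx$ counts the faces of $F$, one lift of each, the vertices outside $F$, and the edges of a spanning tree on those vertices. By (F1), it suffices to find an edge $e\subset R$ such that no face between $e$ and $R$ is counted.

If $R\cap F=\emptyset$, take an edge of $R$ outside the tree. Otherwise take an edge of $R$ with exactly one end in $F$. A face $G$ of $F$ has at most one lift containing $e$, so we can choose a suitable lift unless $G$ has a unique lift and $G\subseteq R$. In that event the face figure $P/G$ is a pyramid over $F/G$, which makes $R$ the unique lift of $R\cap F$. This was excluded.
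\end{proof}

We now define our bounds. Write down the \emph{rows} $(i,i+1,\dots,d-1)$ for $i=0,1,\dots,d-1$ in turn, and continue with $d-1,d-1,\dots$ forever. Let $g^1(r,d)$ be the sequence whose entry $i$, for $0\le i\le d-1$, is the number of occurrences of $i$ among the first $r$ terms. Define $g^2(r,d)$ in the same way, but with the row starting at $1$ written twice. Put
\[
A(r,d):=\poly{g^1(r,d)},\qquad B(r,d):=\poly{g^2(r,d)}.
\]
The two sequences agree for $r\le2d-1$. For $1\le \ell\le d-1$ we have
\begin{equation}\label{eq:m1}
1+B(2d+\ell-1,d)=S(0,d)+S(1,d-1)+S(1,\ell)=f(K(2d+\ell,d)).
\end{equation}

For $s\in\{1,2\}$, let $c^s_0:=1$ and $c^s_i:=i+s$ for $i\ge1$. A sequence $h$ of nonnegative integers is \emph{$s$-admissible} if
\[
h_i\ge\min\{c_i^s,h_j\}\quad\text{whenever }i<j.
\]
For $s=1$ this is a weak form of Macaulay's condition on Hilbert functions. Lemma~\ref{lem:seq} shows that $g^s(r,d)$ minimises $\poly h$ among the $s$-admissible sequences with sum $r$.

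\begin{proposition}\label{prop:A}
If $X\subsetneq\V(P)$, then $\phi(P,X)\succeq A(|X|,d)$.
\end{proposition}
\begin{proof}
We use induction on $d$ and $|X|$. The case $|X|\le1$, which covers $d=1$, follows from (F1). Otherwise take an edge with exactly one end in $X$, and a facet $F$ that contains it and avoids some vertex of $X$. In the notation of Lemma~\ref{lem:split}, let $\gamma:=g^1(|X_1|,d-1)$ and $r:=|X_0|$.

If $r\le\gamma_{d-2}$, then Lemma~\ref{lem:split}(ii) gives $\phi(P,X)\succeq\poly{(\gamma,r)}$. If $r>\gamma_{d-2}$, then Lemma~\ref{lem:split}(i) gives $\phi(P,X)\succeq\poly{(0,\gamma)+g^1(r,d)}$. In both cases the sequence is $1$-admissible by Lemma~\ref{lem:merge}, and Lemma~\ref{lem:seq} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:vertex}
If $v$ is a nonsimple vertex, then $\phi(P,\{v\})\succeq x^d+tx^{d-2}$. One may add $tx^{d-3}$ if $v$ has degree at least $d+2$. Alternatively, one may add $t^2x^{d-3}$ if $v$ lies in at least $d+2$ facets.
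\end{lemma}
\begin{proof}
We have $\phi(P,\{v\})=1+tf(P/v)$, where $P/v$ is the vertex figure. Proposition~\ref{prop:A} for $P/v$ gives the first two statements. For the third, apply the second bound to the dual of $P/v$, and reverse the coefficients by $p(t)\mapsto t^dp(1/t)$.
\end{proof}

Order a set $X$ of vertices, and for each $v\in X$ choose a face $E_v$ that contains $v$ and no earlier vertex. We call $\sum_{v\in X}x^{\dim E_v}$ a \emph{Xue bound} for $X$. By (F2), $S(0,|X|-1)$ is a Xue bound if $|X|\le d$. More generally, if a facet contains $r_1\le d$ vertices of $X$ and avoids the other $r_0\le d$, then listing the latter first gives the Xue bound
\begin{equation}\label{eq:two}
S(0,r_0-1)+S(1,r_1).
\end{equation}

\begin{lemma}\label{lem:xue}
If $p$ is a Xue bound for $X$, then $\phi(P,X)\succeq p$. If $d\ge4$ and the coefficients of $t^{d-1}$ or of $t^{d-2}$ on the two sides differ, then $\phi(P,X)\succeq p+tx^{d-3}$.
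\end{lemma}
\begin{proof}
The first statement is Xue's: count the faces between $v$ and $E_v$, for each $v$. For the second, suppose that a facet or ridge $R$ has $v$ as its first vertex from $X$, and that $R\not\subseteq E_v$. Some edge of $R$ at $v$ is not in $E_v$, and the faces between that edge and $R$ have not been counted. If there is no such $R$, then the surplus occurs between some $v$ and $E_v$. In that case $\dim E_v\ge d-1$ and $v$ is nonsimple in $E_v$, so Lemma~\ref{lem:vertex} applies to $E_v$.
\end{proof}

The next lemma is where the hypothesis on the number of facets enters.

\begin{lemma}\label{lem:cap}
Let $d\ge4$, let $P$ have at least $d+3$ facets, and let $X$ be the set of vertices outside a facet $F$. If $2\le r:=|X|\le d+1$, then
\[
\phi(P,X)\succeq S(0,r-2)+x^{d-1}.
\]
If $P$ is ordinary, then $tx^{d-3}$ may be added on the right.
\end{lemma}
\begin{proof}
The set $X$ meets at least $d+2$ facets. If $P$ is ordinary, then $X$ meets at least $d+3$ facets or at least $\binom{d+2}2-1$ ridges.

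\smallskip\noindent\textbf{Case 1.} \emph{Some facet contains $r_1\ge1$ vertices of $X$ and avoids $r_0\ge2$ of them.}

The Xue bound \eqref{eq:two} exceeds $S(0,r-2)+x^{d-1}$ by $S(2,r_1)-S(r_0,r-2)$. If $r_0\ge3$ and $r_1\ge2$, this difference is at least $x^{d-2}-x^{d-3}=tx^{d-3}$. Otherwise it is zero. Then \eqref{eq:two} accounts for $d+2$ facets and at most $\binom{d+2}2-2$ ridges, and Lemma~\ref{lem:xue} applies.

\smallskip\noindent\textbf{Case 2.} \emph{Every facet meeting $X$ avoids at most one vertex of $X$.}

The smallest face containing two given vertices of $X$ then contains no third one. By (F3), applied to that face, the two vertices are adjacent. So $X$ is a clique. We prove the following by induction on $r$, in all dimensions and for $\epsilon\in\{0,1\}$.
\begin{quote}
If a clique $X$ of size $r$, with $2\le r\le d+1$, meets at least $d+2+\epsilon$ facets, each of which avoids at most one vertex of $X$, then $\phi(P,X)\succeq S(0,r-2)+x^{d-1}+\epsilon tx^{d-2}$.
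\end{quote}
Write $X=\{v_0,\dots,v_{r-1}\}$, and consider only the facets that meet $X$. If $r=2$, then $v_0$ is nonsimple or two facets avoid $v_0$, and we use Lemmas~\ref{lem:split}(i) and~\ref{lem:vertex}. Let $r\ge3$.

Suppose that some vertex, say $v_0$, is avoided by just one facet $F'$. For $i\ge1$, all other facets through $v_i$ contain the edge $v_0v_i$. So $P/v_i$ is a pyramid over $F'/v_i$, and these facets are adjacent to $F'$. Hence $X\setminus\{v_0\}$ satisfies the induction hypothesis in $F'$. Also, $v_0$ lies in at least $d+1+\epsilon$ facets. By Lemma~\ref{lem:vertex},
\begin{equation}\label{eq:clique}
\phi(P,X)\succeq\bigl(x^d+tx^{d-2}+\epsilon t^2x^{d-3}\bigr)+\bigl(S(1,r-2)+x^{d-2}+\epsilon tx^{d-3}\bigr),
\end{equation}
which is the required bound.

Suppose instead that every vertex of $X$ is avoided by at least two facets. Two facets through $v_0$ avoid its neighbour $v_1$, so $v_0$ is nonsimple. Let $F'$ and $F''$ avoid $v_0$. Form the Xue bound $S(0,r-1)$ with $E_{v_i}\subseteq F''$ for $i\ge1$. For $1\le i\le r-2$, take an edge of $F'$ at $v_i$ that is not in $F''$. Its other end is not in $X$, so by (F2) it lies in a $(d-i)$-face of $F'$ avoiding $v_0,\dots,v_{i-1}$. This gives $tx^{d-i-1}$ uncounted faces. In total,
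\[
\phi(P,X)\succeq S(0,r-1)+tx^{d-2}+\sum_{i=1}^{r-2}tx^{d-i-1}=S(0,r-2)+x^{d-1}+tx^{d-2}.
\]
This completes the induction.

It remains to find the extra term when $P$ is ordinary with $d+3$ facets. The argument above yields $tx^{d-2}$ even for $\epsilon=0$, except in \eqref{eq:clique}. There $P/v_0$ has $d+1$ facets and at most one nonadjacent pair, so it is not a multifold pyramid over a quadrilateral. By Lemma~\ref{lem:mcm}, $v_0$ has degree at least $d+2$, and Lemma~\ref{lem:vertex} supplies $tx^{d-3}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first prove a bound with no restriction on $n$ or $k$.

\begin{theorem}\label{thm:general}
Let $d\ge3$, and let $P$ be a $d$-polytope with $n$ vertices and at least $d+3$ facets. Then $\bar f(P)\succeq B(n-1,d)$. If $P$ is ordinary, then $\bar f(P)\succeq B(n-1,d)+tx^{d-3}$.
\end{theorem}

We use induction on $d$. For $d=3$, Euler's formula gives $\bar f(P)=\poly{(1,f_2-3,n-f_2+1)}$, so $\bar f(P)\succeq B(n-1,3)+(f_2-6)tx$ by \eqref{eq:abel}. A $3$-polytope with six facets has at most twelve edges and is therefore exceptional. This proves both statements.

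Let $d\ge4$. In each of three claims, we find a $2$-admissible sequence $h$ with sum $n-1$ and $\bar f(P)\succeq\poly h$. By Lemma~\ref{lem:seq}, this gives the first statement, and also the second if $h_1\ge4$ or $h_2\ge5$. In the other situations we exhibit the \emph{extra term} $tx^{d-3}$, or the larger term $tx^{d-2}$, directly.

If a facet $F$ is not a product facet, then
\begin{equation}\label{eq:gamma}
\bar f(F)\succeq\poly\gamma,\qquad\text{where }\gamma:=g^2(f_0(F)-1,d-1).
\end{equation}
This follows from Proposition~\ref{prop:A} if $F$ is small, and from the induction hypothesis if $F$ is large. All entries of $\gamma$ are positive.

\subsection{Claim~\ref{cl:one}: A facet suited to induction}
When few vertices lie outside the facet we count lifts. Otherwise we count the faces meeting those vertices.

\begin{claim}\label{cl:one}
Theorem~\ref{thm:general} holds if some facet $F$, not a product facet, is large or omits at most $d+1$ vertices.
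\end{claim}
\begin{proof}
Let $F$ omit $r$ vertices. If $r\le\gamma_{d-2}$, take $h=(\gamma,r)$ and use Lemmas~\ref{lem:split}(ii) and~\ref{lem:merge}(i). The extra term comes from the induction hypothesis if $F$ is ordinary, and from Lemma~\ref{lem:split}(iii) if it is not.

Now let $r>\gamma_{d-2}$. We take $h=(0,\gamma)+\sigma$, where $\poly\sigma$ is a lower bound for the faces not in $F$.

If $r=2$, then $\gamma_{d-2}=1$, so $n\le2d-1$ and $g^1=g^2$ for both $F$ and $P$. It is then enough that $h$ be $1$-admissible. This holds for $\sigma=g^1(2,d)$ by Lemma~\ref{lem:merge}(ii), and Lemma~\ref{lem:cap} gives the extra term.

If $3\le r\le d+1$, Lemma~\ref{lem:cap} provides $\sigma=(1,2,1,\dots,1,0,\dots,0)$ with sum $r$, together with the extra term. If $r\ge d+2$, take $\sigma=g^1(r,d)$. Here $F$ is large, so $h_2=\gamma_1+\sigma_2\ge3+2$. In both situations $h$ is $2$-admissible by Lemma~\ref{lem:merge}(iii).
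\end{proof}

Claim~\ref{cl:one} covers every ordinary polytope with $d+3$ facets. To see this, note that each vertex is then avoided by at most three facets. If there is a nonadjacent pair, no simple vertex lies in both its members, so each vertex is avoided by at most two of the other $d+1$ facets. By averaging, in either situation some facet $F$ adjacent to all others omits $r\le3n/(d+3)$ vertices. It is not a product facet. If it is small, then $rd\le3f_0(F)<6d$, whence $r\le5\le d+1$.

In the next two claims we may therefore assume, when looking for the extra term, that $P$ has at least $d+4$ facets. We write $\one_{[i,j]}$ for the indicator sequence of $\{i,\dots,j\}$.

\subsection{Claim~\ref{cl:two}: A small facet}
Here we split the vertices outside the facet by means of an adjacent facet.

\begin{claim}\label{cl:two}
Theorem~\ref{thm:general} holds if $P$ has a small facet $F$.
\end{claim}
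\begin{proof}
By Claim~\ref{cl:one}, we may assume that every facet is small or a product facet, and that $X:=\V(P)\setminus F$ has at least $d+2$ elements. A facet adjacent to $F$ then contains $r_1$ vertices of $X$, with $1\le r_1\le d-1$ (see Remark~\ref{rmk:product}), and it avoids the other $r_0\ge3$. By \eqref{eq:gamma}, Lemma~\ref{lem:split}(i) and Proposition~\ref{prop:A}, we may take
\[
h=(0,\gamma)+\one_{[1,r_1]}+g^1(r_0,d).
\]
We have $h_0=1$ and $h_1\ge3$. From index $2$ onwards, the sum of the first two sequences is positive and nonincreasing, and the third sequence is $1$-admissible. So $h$ is $2$-admissible.

If $r_0>d$, then $h_1=4$. Otherwise the Xue bound \eqref{eq:two} accounts for $d+2$ facets, whereas $X$ meets at least $d+3$. Lemma~\ref{lem:xue} gives the extra term.
\end{proof}

\subsection{Claim~\ref{cl:three}: Only product facets}
The induction hypothesis is now unavailable. We use instead the explicit structure of a facet and of two of its neighbours that are not adjacent to each other.

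\begin{claim}\label{cl:three}
Theorem~\ref{thm:general} holds if every facet of $P$ is a product facet.
\end{claim}
\begin{proof}
Choose a facet $F$, a multifold pyramid over $T(a)\times T(b)$ with $2\le a\le b$, for which $a$ is as small as possible. Then $\bar f(F)=\poly\alpha$, where $\alpha_0=0$ and $\alpha_i=\mu_{i-1}(a,b)$ for $1\le i\le d-1$. Let $X:=\V(P)\setminus F$. By Remark~\ref{rmk:product} and the choice of $a$, a facet adjacent to $F$ contains either one vertex of $X$ or between $a+1$ and $d-2$ of them.

The dual graph of $P$ is connected and $(d+1)$-regular, and it has more than $d+2$ nodes. Hence two neighbours $F_1,F_2$ of $F$ are nonadjacent. As $F\cap F_1\cap F_2$ has dimension $d-3$, it equals $F_1\cap F_2$. So the sets $Y_j:=X\cap F_j$ are disjoint. Assume $|Y_1|\ge|Y_2|$, and put $X_0:=X\setminus Y_2$. By Lemma~\ref{lem:split}(i),
\begin{equation}\label{eq:three}
\bar f(P)\succeq\poly\alpha+\phi(F_2,Y_2)+\phi(P,X_0).
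\end{equation}

If $|Y_j|=1$, then $F_j$ is a pyramid over $F\cap F_j$. By the choice of $a$, this ridge is a multifold pyramid over $T(a)\times T(b')$ with $b'\ge\max\{a,b-1\}$. Thus
\begin{equation}\label{eq:apex}
\begin{aligned}
\phi(F_j,Y_j)=1+tf(F\cap F_j)&=S(1,a+1)-S(b'+2,a+b'+1)\\
&\succeq S(1,a)-S(b+2,a+b).
\end{aligned}
\end{equation}
Let $\sigma:=\one_{[1,a]}-\one_{[b+2,a+b]}$ if $|Y_2|=1$, and $\sigma:=\one_{[1,|Y_2|]}$ otherwise. In both cases $\sigma$ has sum $|Y_2|$ and $\phi(F_2,Y_2)\succeq\poly\sigma$. The sequence $\alpha+\sigma$ equals $i+1$ at $i=1,\dots,a$, and it is positive and nonincreasing from index $a+1$ onwards.

\smallskip\noindent\textbf{Case 1.} $|X_0|\ge a+1$.

Take $h=\alpha+\sigma+g^1(|X_0|,d)$. Then $h_0=1$ and $h_i\ge i+2$ for $1\le i\le a$, and $h$ is $2$-admissible as in Claim~\ref{cl:two}. If a facet other than $F$ and $F_2$ avoids $X_0$, then Lemma~\ref{lem:split}(i) adds the extra term to \eqref{eq:three}. Otherwise $X_0$ meets at least $d+2$ facets. Then Lemma~\ref{lem:xue} gives the extra term if $|X_0|\le d$, and $h_1=4$ if $|X_0|>d$.

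\smallskip\noindent\textbf{Case 2.} $|X_0|\le a$.

Now $|Y_1|=|Y_2|=1$. Put $Z:=X_0\setminus Y_1$. Apply Lemma~\ref{lem:split} to $X_0$ and $F_1$, using part (ii) if $Z=\emptyset$ and part (i) otherwise. With \eqref{eq:apex}, this gives
\[
\phi(P,X_0)\succeq-S(b+1,a+b-1)+\begin{cases}S(0,a-1)&\text{if }Z=\emptyset,\\S(1,a)+S(0,|Z|-1)&\text{if }Z\ne\emptyset.\end{cases}
\]
Substituting into \eqref{eq:three}, we obtain a sequence $h$ with sum $n-1$. It has $h_0=1$, $h_i\ge i+2$ for $1\le i<a$, and $h_a\ge a+1$. Its later entries are $a+1$ for $a<i\le b$, then $a$ for $i=b+1$, then $\max\{1,a+b-i\}$. So $h$ is $2$-admissible.

It remains to find the extra term. If $|Z|\ge2$, then $h_1=4$. If $Z=\{v\}$, then $v$ is nonsimple or is avoided by a facet other than $F,F_1,F_2$. Lemma~\ref{lem:vertex}, or one of our two applications of Lemma~\ref{lem:split}(i), then gives the term. If $Z=\emptyset$, a third neighbour of $F$ contains exactly one of the two vertices of $X$. Exchanging $F_1$ and $F_2$ if necessary, we may assume that it avoids $X_0$, and Lemma~\ref{lem:split}(i) adds the term to \eqref{eq:three}.
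\end{proof}

The three claims cover all cases, so Theorem~\ref{thm:general} is proved.

\subsection{Deduction of Theorem~\ref{thm:main}}
If $P$ is exceptional, then $f(P)\succeq f(K(n,d))$. This follows from Theorem~\ref{thm:general} and \eqref{eq:m1} when $m=1$, and from Theorem~\ref{thm:exc} when $m\ge2$. If $P$ is ordinary, let $B_k$ be the coefficient of $t^k$ in $B(n-1,d)$. Theorem~\ref{thm:general} and Lemma~\ref{lem:threshold} give
\[
f_k(P)\ge B_k+\binom{d-3}{k-1}>\beta_k(n,d).
\]
So the inequality always holds. Equality forces $P$ to be exceptional, and hence to have $d+3$ facets.\qed

\section{Conclusions}\label{sec:concl}

One might hope that $K(n,d)$ is a minimiser for every $k$. This is false, and condition (i) of Theorem~\ref{thm:main} cannot in general be weakened by more than a constant factor.

\begin{proposition}\label{prop:sharp}
Let $3\le m\le d/4$ and $n=n_m+2m-1$. There is a $d$-polytope $Q$ with $n$ vertices and $d+4$ facets such that $f_k(Q)<\beta_k(n,d)$ whenever $1\le k\le d\ln(m/2)/(5m)$.
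\end{proposition}
\begin{proof}
Apply to $T(m-1)\times T(d-m+1)$ a cut of length $d-1$, and then a cut of length $1$ with $E$ inside the new simplex facet. The result $Q$ has $n_{m-1}+d=n$ vertices, and
\[
f(K(n,d))-f(Q)=S(m,2m-1)-S(d-m+1,d-1)-x^{d-1}.
\]
Since $m-1\le(d-2m+1)/2$, the coefficient of $t^k$ is at least $\frac m2\binom{d-2m+1}k-\binom{d-1}k$. We have $k<d/5$, so $u:=2m/(d-k)<5m/(2d)\le5/8$. Therefore
\[
\binom{d-2m+1}k\Big/\binom{d-1}k\ge(1-u)^k\ge e^{-2uk}>e^{-5mk/d}\ge\frac2m.\qedhere
\]
\end{proof}

For some $n$, our argument does reach every $k$. Let $m\ge2$, $d\ge m^6$ and $\ell=d-1$, so that $K(n,d)$ is $T(m)\times T(d-m)$ with one vertex truncated. Put $u:=\binom m2$. The last part of the proof of Lemma~\ref{lem:threshold} shows that $\beta_k-B_k\le\binom{u+1}{k+1}$. For $2\le k\le d-2$, this is at most $u^2\binom u{k-1}\le\frac{u^3}{d-3}\binom{d-3}{k-1}<\binom{d-3}{k-1}$. Being simple, $K(n,d)$ also minimises $f_1$. It thus minimises all face numbers at once among $d$-polytopes with $n$ vertices and at least $d+3$ facets.

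In general, we have not determined the minimum when $k$ is below the thresholds of Theorem~\ref{thm:main}. For $3d\le n\le4d-4$ and $d\ge5$, the conclusions of \cite{PW} propose two competing candidates. The first has the face numbers $\beta_k(n,d)$, so the case $m=2$ confirms that conjecture for the values of $k$ that we cover. For small $k$ and larger $n$, Proposition~\ref{prop:sharp} shows that polytopes with more than $d+3$ facets must be taken into account.

\section{Combinatorial lemmas and their proofs}\label{sec:comb}

The sequence $g=g^s(r,d)$ satisfies $g_i\le c_i^s$ for $i\le d-2$. It also satisfies $g_j\ge g_i-1$ for $i<j$, because at most one row is incomplete. Finally, it is $s$-admissible: if $g_i<c^s_i$, then every row begun so far starts at or before $i$, so $g_j\le g_i$ for $j>i$.

\begin{lemma}\label{lem:seq}
If $h$ is $s$-admissible, with length $d$ and sum $r$, then $\poly h\succeq\poly{g^s(r,d)}$. If moreover $s=2$, $d\ge4$, and $h_1\ge4$ or $h_2\ge5$, then $tx^{d-3}$ may be added on the right.
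\end{lemma}
\begin{proof}
Let $g=g^s(r,d)$, and suppose that $h_0+\dots+h_i<g_0+\dots+g_i$ for some $i\le d-2$. Then $h_e<g_e\le c_e^s$ for some $e\le i$. So $h_j\le h_e\le g_e-1\le g_j$ for all $j>i$, contradicting the equality of the sums. Now use \eqref{eq:abel}. Under the additional hypotheses, $h_0+h_1\ge5$ or $h_0+h_1+h_2\ge9$, so the term $i=1$ or $i=2$ of \eqref{eq:abel} is positive.
\end{proof}

\begin{lemma}\label{lem:merge}
Let $\gamma=g^s(r',d-1)$ and $r\ge1$.
\begin{enumerate}[{\rm (i)}]
\item If $r\le\gamma_{d-2}$, then $(\gamma,r)$ is $s$-admissible.
\item If $s=1$ and $r>\gamma_{d-2}$, then $(0,\gamma)+g^1(r,d)$ is $1$-admissible.
\item Let $s=2$, $r'\ge d-1$ and $r>\gamma_{d-2}$. Let $\sigma$ be a $1$-admissible sequence of length $d$ with $\sigma_1\ge2$ and with $\sigma_i\ge1$ for all indices $i\le r-2$. Then $(0,\gamma)+\sigma$ is $2$-admissible.
\end{enumerate}
\end{lemma}
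\begin{proof}
Part (i) is immediate. In (ii), put $\sigma:=g^1(r,d)$. In both (ii) and (iii), put $\gamma_{-1}:=0$ and $h_i:=\gamma_{i-1}+\sigma_i$, and note that $r\ge\max_j\gamma_j$ and $h_0\ge1$. Let $1\le i<j$.

If $\gamma_{i-1}\ge\gamma_{j-1}$, then $h_i\ge\gamma_{i-1}+\min\{i+1,\sigma_j\}\ge\min\{i+s,h_j\}$, where for $s=2$ we use $\gamma_{i-1}\ge1$. Otherwise $c^s_{i-1}\le\gamma_{i-1}<\gamma_{j-1}\le r$. If $(s,i)=(2,1)$, then $h_1\ge3$ directly. In the remaining cases $c^s_{i-1}=i+s-1$, so $i\le r-s$. Hence $\sigma_i\ge1$ and $h_i\ge i+s$.
\end{proof}

\begin{lemma}\label{lem:threshold}
Under the hypotheses of Theorem~\ref{thm:main}, $\beta_k(n,d)-B_k<\binom{d-3}{k-1}$.
\end{lemma}
\begin{proof}
For $m=1$ the left side is zero by \eqref{eq:m1}, so let $m\ge2$. Write $\bar f(K(n,d))=\poly h$, $g:=g^2(n-1,d)$ and $\delta:=h-g$. Both $h$ and $g$ begin with $1,3,4$. Also $h_i\le\min\{i,m\}+2$ for all $i$, and $h_i\le m+1$ for $i>\ell$.

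Put $\kappa:=k/(d-2)$ and $q:=1-\kappa$. Then $\binom{d-3}{k-1}=\kappa\binom{d-2}k$, and $\binom{d-i}k\le q^{i-2}\binom{d-2}k$ for $i\ge3$. It suffices to show that
\[
\Delta:=\sum_{i\ge3}\max\{\delta_i,0\}\,q^{i-2}<\kappa.
\]

Let $2\le j\le m$. The rows starting before $j$ have $d-1+jd-\binom j2$ terms in all, and $n-1=(m+1)d-m^2+\ell$. Since $d\ge2m$ and $\ell+1\ge2m$, these rows are complete in $g$ provided that
\begin{equation}\label{eq:j}
2m(m-j+1)+\binom j2\ge m^2.
\end{equation}
In that case $\delta_i\le0$ for $i<j$, and $\delta_i\le\min\{i,m\}-j+1$ for $i\ge j$. In particular, $\Delta\le q^{j-2}/\kappa^2$.

\emph{Condition} (ii). Here $q<1/3$. For $m=2,3,4$, inequality \eqref{eq:j} holds with $j=2,3,3$, respectively. So $\delta_3\le1$ and $\delta_i\le2$ for all $i$, giving $\Delta\le q+2q^2/(1-q)<2/3<\kappa$. For $m\ge5$ it holds with $j=4$, giving $\Delta\le q^2/\kappa^2<1/4$.

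\emph{Condition} (i). For $m\le17$ this implies condition (ii). For $m\ge18$, take $j=\lceil m/2\rceil+2$. Then $2m(m-j+1)\ge m^2-3m$ and $\binom j2\ge(m+4)(m+2)/8\ge3m$, so \eqref{eq:j} holds. Moreover, $q^{j-2}\le e^{-\kappa m/2}\le m^{-3}<\kappa^3$.

\emph{Condition} (iii). When $\ell\ge m^2$, the same count shows that the rows starting before $m$ are complete, and that the row starting at $m$ stops at $p:=\ell-\binom m2$. So $\delta_i\le1$ for $p<i\le\ell$, and $\delta_i\le0$ for all other $i$. Since $p-1\ge\ell/2$,
\[
\Delta\le\binom m2q^{p-1}\le\frac\ell2\,e^{-\kappa\ell/2}\le\frac1{2\ell}<\kappa.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bro83} A.~Br{\o}ndsted, \emph{An introduction to convex polytopes}, Springer, New York, 1983.
\bibitem{Erd55} P.~Erd\H{o}s, \emph{Some remarks on number theory}, Riveon Lematematika \textbf{9} (1955), 45--48.
\bibitem{Fra84} P.~Frankl, \emph{A new short proof for the Kruskal--Katona theorem}, Discrete Math. \textbf{48} (1984), 327--329.
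\bibitem{Gru03} B.~Gr\"unbaum, \emph{Convex polytopes}, 2nd ed., Springer, New York, 2003.
\bibitem{McM71} P.~McMullen, \emph{The minimum number of facets of a convex polytope}, J. London Math. Soc. (2) \textbf{3} (1971), 350--354.
\bibitem{PTWY} G.~Pineda-Villavicencio, A.~Tritama, J.~Wang, and D.~Yost, \emph{A lower bound theorem for $d$-polytopes with $2d+2$ vertices}, arXiv:2409.14294.
\bibitem{PW} G.~Pineda-Villavicencio and J.~Wang, \emph{A lower bound theorem for $d$-polytopes with at most $3d-1$ vertices}, arXiv:2512.07456.
\bibitem{PY22} G.~Pineda-Villavicencio and D.~Yost, \emph{A lower bound theorem for $d$-polytopes with $2d+1$ vertices}, SIAM J. Discrete Math. \textbf{36} (2022); arXiv:2102.12813.
\bibitem{Weg84} G.~Wegner, \emph{Kruskal--Katona's theorem in generalized complexes}, Finite and infinite sets, Colloq. Math. Soc. J\'anos Bolyai \textbf{37}, North-Holland, 1984.
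\bibitem{Xue21} L.~Xue, \emph{A proof of Gr\"unbaum's lower bound conjecture for general polytopes}, Israel J. Math. \textbf{245} (2021); arXiv:2004.08429.
\bibitem{Xue24} L.~Xue, \emph{A lower bound theorem for strongly regular CW spheres with up to $2d+1$ vertices}, Discrete Comput. Geom. \textbf{72} (2024).
\end{thebibliography}
\end{document}
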